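\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{dfn}{Definition}
\newtheorem*{conj}{The worst-case conjecture}

\newcommand{\myparagraph}[1]{\vspace{2mm}\noindent{\bf\boldmath #1}}
\newcommand{\calL}{\mathcal L}
\newcommand{\calE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\hist}{\mathrm{Hist}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Acyc}{\mathrm{Acyc}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{Impartial Culture Is Not the Worst Case for Majority Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsetlin, Regenwetter, and Grofman (2003) conjectured that Impartial Culture maximizes the probability of a majority cycle in large electorates, among all distributions whose own majority relation is transitive. They proved this for three alternatives. We disprove the conjecture. With four alternatives, drawing rankings uniformly from the even permutations raises the probability of a cycle by more than $1/66$.

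We then determine the true worst case for $m$ alternatives, up to constants in the exponent. The smallest possible probability of an acyclic majority relation is $\exp(-\Theta(m^2))$, compared with $\exp(-\Theta(m^{5/3}))$ under Impartial Culture. The smallest possible probability of a Condorcet winner is $\exp(-\Theta(m))$, whereas this probability decays only polynomially under Impartial Culture. Our approach treats pairwise majority as a linear mapping on histograms and uses the distribution to control the angles and linear dependencies among its separating hyperplanes.
\end{abstract}

\section{Introduction}

Pairwise majority voting can produce cycles, and the likelihood of this paradox is one of the oldest quantitative questions in social choice~\citep{Guilbaud52,Gehrlein06}. The usual benchmark is \emph{Impartial Culture} (IC), in which voters draw their rankings independently and uniformly. In a large IC electorate, a cycle occurs with probability about $0.088$ for three alternatives and about $0.261$ for four~\citep{Guilbaud52,GF78}.

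Real electorates are not uniformly random, so these numbers need an interpretation. One interpretation is that they describe a worst case. Some restriction is necessary for this to be true, because a distribution whose expected margins form a cycle passes that cycle on to large samples. \citet{TRG03} proved that for three alternatives, intransitivity of the distribution itself is the only way to exceed the IC probability. They conjectured that the same holds for any number of alternatives.

If the conjecture were true, calculations under IC would bound the risk of cycles for every large sample from a transitive population. Do they? And if they do not, how much larger can the risk be?

\subsection{Our contributions}

We show that the conjecture is false and find the rates that replace it (Table~\ref{tab:summary}). In all of our examples, every pair of alternatives is tied in expectation. They therefore have the same majority relation as IC, and they qualify under any notion of transitivity of that relation under which IC qualifies.

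\myparagraph{Contribution 1: Modeling.} As in the framework of \citet{Xia25}, a property that depends only on the position of the histogram relative to finitely many hyperplanes can be analyzed through the geometry of those hyperplanes. For pairwise majority, the distribution determines an inner product on their normal vectors, and the limit probability is a Gaussian measure of cells (Lemma~\ref{lem:limit}). We use this description to design distributions under which the acyclic cells are small.

\myparagraph{Contribution 2: The smallest counterexample.} For four alternatives, every bias toward the even permutations strictly increases the probability of a cycle, and we give an exact formula for the increase (Theorem~\ref{thm:four}). These distributions agree with IC on every triple and can be arbitrarily close to IC.

\myparagraph{Contribution 3: The true worst case.} We prove upper and lower bounds that match up to constants in the exponent, both for acyclicity (Theorem~\ref{thm:acyc}) and for the existence of a Condorcet winner (Theorem~\ref{thm:win}). In particular, the conjecture fails for every sufficiently large $m$, even if one counts only those cycles that prevent a Condorcet winner (Corollary~\ref{coro:large}).

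\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Limit probability of & Impartial Culture & Worst transitive culture\\
\hline
a cycle, $m=4$ & $\approx 0.261$~\citep{GF78} & larger by more than $1/66$ (Thm.~\ref{thm:four})\\
no cycle & $\exp(-\Theta(m^{5/3}))$~\citep{Mossel10} & $\exp(-\Theta(m^2))$ (Thm.~\ref{thm:acyc})\\
a Condorcet winner & $\Omega(1/(m\sqrt{\log m}))$ & $\exp(-\Theta(m))$ (Thm.~\ref{thm:win})\\
\hline
\end{tabular}
\caption{IC and the worst case, as the number of voters tends to infinity.\label{tab:summary}}
\end{table}

\subsection{Related work and discussions}

\myparagraph{Likelihood of majority cycles.} The closest work is \citet{TRG03}. We are not aware of an earlier counterexample to their conjecture, or of earlier tight bounds over all transitive cultures. The reduction of limit probabilities to Gaussian orthant probabilities is classical~\citep{Guilbaud52,NW68}; see \citet{Gehrlein06} for a survey. For IC, \citet{GF78} computed values for small $m$, \citet{May71} studied Condorcet winners for large $m$, and \citet{Mossel10} found the exponent $5/3$ for acyclicity. \citet{Sauermann22} studies Condorcet winners in a different regime, where the number of voters is fixed.

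\myparagraph{Linear mappings and the polyhedral approach.} \citet{Xia25} models multi-winner rules and proportionality axioms as linear mappings, and analyzes their likelihood under distributions that extend IC using the polyhedral approach of~\citep{Xia21}. That approach determines how a probability depends on the number of voters when $m$ is fixed. The probabilities that we compare are all $\Theta(1)$ in this sense. Our question concerns the constants and their dependence on $m$, and it is not considered in~\citep{Xia25}.

\myparagraph{Other tools.} We use an identity of \citet{Plackett54} and an inequality of \citet{Sidak67}. Claim~\ref{claim:filter} adapts the ultrafilter argument for Arrow's theorem~\citep{KS72}, with events in place of coalitions.

\section{Preliminaries}

\myparagraph{Profiles and majority.} Let $[m]$ be the set of $m\ge3$ alternatives and let $\calL_m$ be the set of rankings of $[m]$. A profile $P$ is a list of $n$ rankings, where $n$ is odd. Its histogram $\hist(P)\in\mathbb Z_{\ge0}^{\calL_m}$ counts the copies of each ranking. For $a\ne b$, let $X_{ab}(R)=1$ if $R$ ranks $a$ above $b$, and let $X_{ab}(R)=-1$ otherwise. The \emph{majority tournament} $T(P)$ has the edge $a\to b$ if $X_{ab}\cdot\hist(P)>0$. A tournament is acyclic if and only if it is transitive. A \emph{Condorcet winner} has an edge to every other alternative.

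\myparagraph{Cultures.} A \emph{culture} is a distribution $\pi$ on $\calL_m$, from which voters draw independently. The uniform culture is $\IC_m$. A culture is \emph{transitive} if its weak majority relation is transitive. In this relation, $a$ is weakly above $b$ if $a=b$ or $\E_\pi X_{ab}\ge0$. A pair is \emph{tied} if $\E_\pi X_{ab}=0$. A transitive culture thus divides $[m]$ into ordered classes of mutually tied alternatives. A culture is \emph{balanced} if all pairs are tied, so balanced cultures are transitive. Define
\[
\Acyc(\pi)\triangleq\lim_{n\to\infty}\Pr_{P\sim\pi^n}(T(P)\text{ is acyclic}),\qquad \Cyc(\pi)\triangleq1-\Acyc(\pi),
\]
\[
\Win(\pi)\triangleq\lim_{n\to\infty}\Pr_{P\sim\pi^n}(T(P)\text{ has a Condorcet winner}).
\]
These limits exist by Lemma~\ref{lem:limit} below.

\begin{conj}[\citet{TRG03}]
For every $m$ and every transitive culture $\pi$ on $\calL_m$, $\Cyc(\pi)\le\Cyc(\IC_m)$.
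\end{conj}

\myparagraph{Gaussian facts.} Let $\Phi$ be the standard normal distribution function. All Gaussian vectors below have mean zero.
\begin{itemize}
\item[(G1)] Two jointly Gaussian variables with correlation $\rho$ are both positive with probability $\frac14+\frac1{2\pi}\arcsin\rho$.
\item[(G2)] \citep{Plackett54} Let $(Y_1,\dots,Y_4)$ be Gaussian with unit variances and positive definite correlation matrix $(\rho_{ij})$. Then
\[
\frac{\partial}{\partial\rho_{13}}\Pr(Y_1,\dots,Y_4>0)=\frac{\Pr(Y_2,Y_4>0\mid Y_1=Y_3=0)}{2\pi\sqrt{1-\rho_{13}^2}},
\]
and likewise for every other pair of indices.
\item[(G3)] \citep{Sidak67} Every Gaussian vector $(Y_i)$ satisfies $\Pr(|Y_i|<1\text{ for all }i)\ge\prod_i\Pr(|Y_i|<1)$.
\end{itemize}

\section{Modeling: Majority Hyperplanes under a Culture}
\label{sec:modeling}

In the terminology of~\citep{Xia25}, $T$ is a linear mapping whose separating hyperplanes have normal vectors $X_{ab}$. The expected histogram lies on the hyperplanes of the tied pairs. The following definition describes the fluctuations around it.

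\begin{dfn}[{\bf White noise}]
Let $(\Omega,\mu)$ be a finite probability space, with inner product $\langle f,g\rangle=\E_\mu[fg]$. Given independent standard normal variables $(\gamma_\omega)_{\omega\in\Omega}$, define, for $f:\Omega\to\mathbb R$,
\[
W(f)\triangleq\sum\nolimits_{\omega\in\Omega}\sqrt{\mu(\omega)}\,f(\omega)\,\gamma_\omega .
\]
\end{dfn}

The map $W$ is linear, and its values are jointly Gaussian with $\E[W(f)W(g)]=\langle f,g\rangle$. Hence orthogonal functions have independent values.

\begin{dfn}[{\bf Symmetrization}]
Let $R:\Omega\to\calL_m$ be a random ranking. Its \emph{symmetrization} is the culture that draws $R$ and then reverses it with probability $1/2$. We regard $X_{ab}$ as the function $\omega\mapsto X_{ab}(R(\omega))$ on $\Omega$.
\end{dfn}

\begin{lem}
\label{lem:limit}
Let $\pi$ be a culture and let $W$ be the white noise of $(\calL_m,\pi)$. As $n\to\infty$, $T(P)$ converges in distribution to the following random tournament $T_\pi$. For a pair that is not tied, $a\to b$ if $\E_\pi X_{ab}>0$. For a tied pair, $a\to b$ if $W(X_{ab})>0$.

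If $\pi$ is the symmetrization of a random ranking on $\Omega$, then $\pi$ is balanced, and $W$ can be taken to be the white noise of $\Omega$.
\end{lem}
\begin{proof}
The law of large numbers handles the pairs that are not tied. By the central limit theorem, the normalized margins $X_{ab}\cdot\hist(P)/\sqrt n$ of the tied pairs converge jointly to a Gaussian vector with covariances $\E_\pi[X_{ab}X_{cd}]$. Each coordinate has variance one and so is almost surely nonzero. Therefore the signs also converge in distribution. Reversal negates every $X_{ab}$, so symmetrization makes all means zero and preserves all products $X_{ab}X_{cd}$.
\end{proof}

Thus any random ranking yields a balanced culture, and every linear identity among its functions $X_{ab}$ holds for the limiting margins. Section~\ref{sec:four} changes the angles between the $X_{ab}$, and Section~\ref{sec:worst} builds identities among them.

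\section{Analysis: Four Alternatives}
\label{sec:four}

For a ranking $R=[a\succ b\succ c\succ d]$ of $[4]$, let $\sgn(R)=\sgn(abcd)$ be its sign as a permutation. For $t\in[0,1]$, define
\[
\pi_t(R)\triangleq\frac{1+t\cdot\sgn(R)}{24}.
\]
Then $\pi_0=\IC_4$, and $\pi_1$ is uniform on the twelve even permutations.

\begin{thm}[{\bf Counterexample for $m=4$}]
\label{thm:four}
For every $t\in(0,1]$, the culture $\pi_t$ is balanced and is uniform on every triple of alternatives. With $u(s)\triangleq\frac{(1+s)(2+s)}{7+3s}$,
\[
\Cyc(\pi_t)-\Cyc(\IC_4)=\frac{3}{2\pi^2}\int_0^t\frac{\arcsin u(s)-\arcsin u(-s)}{\sqrt{9-s^2}}\,ds\;>\;\frac{t^2}{66}.
\]
\end{thm}

Numerically, the increase at $t=1$ is about $0.017$. The expected number of cyclic triples does not depend on $t$. As $t$ grows, cyclic triples become less likely to occur together, so they are spread over more elections.

\begin{proof}
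{\bf Modeling.} Fix an order of three alternatives. The four ways to insert the remaining alternative have alternating signs, so their total probability is $1/6$. Hence $\pi_t$ is uniform on triples. In particular, it is balanced, and $\E_{\pi_t}[X_{ab}X_{bc}]=-1/3$ for distinct $a,b,c$. For distinct $a,b,c,d$, we claim that
\begin{equation}
\label{eq:disjoint}
\E_{\pi_t}[X_{ab}X_{cd}]=\frac t3\,\sgn(abcd).
\end{equation}
The expectation under $\IC_4$ is zero, so the left side equals $t\cdot\E_{\IC_4}[\sgn\cdot X_{ab}X_{cd}]$. The function $\sgn\cdot X_{12}X_{34}$ is unchanged when we exchange $1$ and $2$, or $3$ and $4$. Its mean is therefore the average sign of the six rankings with $1\succ2$ and $3\succ4$. These are
\[
1234,\quad 1324,\quad 1342,\quad 3124,\quad 3142,\quad 3412,
\]
with signs $+,-,+,+,-,+$, so the mean is $1/3$. Renaming the alternatives gives \eqref{eq:disjoint}.

Let $N_3$ and $N_4$ count the directed cycles of lengths three and four in a tournament on $[4]$. There are four such tournaments up to isomorphism:
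\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
out-degrees & $(3,2,1,0)$ & $(3,1,1,1)$ & $(2,2,2,0)$ & $(2,2,1,1)$\\
\hline
$(N_3,N_4)$ & $(0,0)$ & $(1,0)$ & $(1,0)$ & $(2,1)$\\
\hline
\end{tabular}
\end{center}
So $N_3-N_4$ is the indicator of having a cycle. Since $\pi_t$ is uniform on triples, the expectation of $N_3$ in $T_{\pi_t}$ does not depend on $t$.

There are six possible directed $4$-cycles. The cycle $a\to b\to c\to d\to a$ occurs when all coordinates of
\[
(Y_1,Y_2,Y_3,Y_4)=(W(X_{ab}),W(X_{bc}),W(X_{cd}),W(X_{da}))
\]
are positive. A cyclic shift of four elements is odd, so we may choose the starting vertex such that $\sgn(abcd)=1$ and $\sgn(bcda)=-1$. The correlations are then
\[
\rho_{12}=\rho_{23}=\rho_{34}=\rho_{41}=-\tfrac13,\qquad\rho_{13}=\tfrac t3,\qquad\rho_{24}=-\tfrac t3 .
\]
This matrix is positive definite for $t\in[0,1]$, because its eigenvalues are $1\pm t/3$ and $1\pm\sqrt{4+t^2}/3$. Let $q(t)$ be the probability that all four coordinates are positive. We have shown that
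\begin{equation}
\label{eq:six}
\Cyc(\pi_t)-\Cyc(\pi_0)=6\,(q(0)-q(t)).
\end{equation}

\myparagraph{Analyzing likelihood.} Conditioning on $Y_1=Y_3=0$ subtracts $\frac{2}{9(1+t/3)}$ from each entry of the covariance matrix of $(Y_2,Y_4)$. Their conditional correlation is therefore
\[
\frac{-\frac t3-\frac2{9+3t}}{1-\frac2{9+3t}}=-\frac{t^2+3t+2}{7+3t}=-u(t).
\]
In the same way, the correlation of $(Y_1,Y_3)$ given $Y_2=Y_4=0$ is $-u(-t)$. Apply (G2) to $\rho_{13}$ and $\rho_{24}$, and evaluate the conditional probabilities by (G1). The two terms $1/4$ cancel, leaving
\[
q'(t)=-\frac{\arcsin u(t)-\arcsin u(-t)}{4\pi^2\sqrt{9-t^2}}.
\]
Together with \eqref{eq:six}, this proves the formula.

For $s\in[0,1]$, both $u(s)$ and $u(-s)$ lie in $[0,3/5]$, and
\[
u(s)-u(-s)=\frac{30s-6s^3}{49-9s^2}\ge\frac{3s}{5}.
\]
Since $\arcsin$ has derivative at least one, the integrand is at least $s/5$. The increase is thus at least $3t^2/(20\pi^2)>t^2/66$.
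\end{proof}

The next proposition shows that, with four alternatives, no such example exists for Condorcet winners. It is a short consequence of the three-alternative theorem of \citet{TRG03}, which states that $\Cyc(\pi)\le\Cyc(\IC_3)$ for every transitive culture $\pi$ on $\calL_3$.

\begin{prop}
\label{prop:win-four}
Every transitive culture $\pi$ on $\calL_4$ satisfies $\Win(\pi)\ge\Win(\IC_4)$.
\end{prop}
\begin{proof}
By the table above, the number of vertices of out-degree $3$ or $0$ equals $2-N_3$. If $\pi$ is balanced, then $T_\pi$ and its reversal have the same distribution. Hence $1-\Win(\pi)=\E N_3/2\le2\Cyc(\IC_3)$, with equality for $\IC_4$. Otherwise, the top class of $\pi$ has at most three members, so $1-\Win(\pi)\le\Cyc(\IC_3)$.
\end{proof}

\section{Analysis: The Worst Case for Many Alternatives}
\label{sec:worst}

We first prove a lower bound on the measure of a cell, which we use in both theorems of this section.

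\begin{lem}
\label{lem:cell}
Let $f_1,\dots,f_K$ be $\pm1$-valued functions on a finite probability space with white noise $W$, where $K\ge1$. Suppose that $h$ satisfies $\langle h,f_i\rangle=1$ for every $i$. Then
\[
\Pr(W(f_i)>0\text{ for all }i)\ge\exp(-\|h\|^2-K/2-2).
\]
\end{lem}
\begin{proof}
Write $f_i=h/\|h\|^2+g_i$. Then $g_i\perp h$ and $\|g_i\|\le1$. All values $W(f_i)$ are positive if $W(h)\ge\|h\|^2$ and $|W(g_i)|<1$ for every $i$. These two events are independent. Integrating the normal density over $[\|h\|,\|h\|+1]$ shows that the first has probability at least
\[
\frac1{\sqrt{2\pi}}\,e^{-(\|h\|+1)^2/2}\ge e^{-\|h\|^2-2}.
\]
By (G3), the second has probability at least $(2\Phi(1)-1)^K\ge e^{-K/2}$.
\end{proof}

\subsection{Likelihood of acyclicity}

\begin{thm}[{\bf Worst case: acyclicity}]
\label{thm:acyc}
Every transitive culture $\pi$ on $\calL_m$ satisfies $\Acyc(\pi)\ge e^{-m^2}$. For $m\ge50$ and $k=\lfloor(m-2)/24\rfloor$, there is a balanced culture $\pi$ on $\calL_m$ with
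\[
\Acyc(\pi)\le2\cdot4^k\cdot2^{-k(k-1)/2}.
\]
\end{thm}

The construction encodes events as alternatives. Transitivity makes the signs of the white noise respect intersections of these events, and this forces quadratically many independent Gaussian variables to be positive.

\begin{proof}
{\bf The lower bound.} Let $K\le\binom m2$ be the number of tied pairs. If $K=0$, then $\Acyc(\pi)=1$. Otherwise, let $\varphi_1,\dots,\varphi_d$ be an orthonormal basis of the subspace of $L^2(\pi)$ spanned by the $X_{ab}$ of the tied pairs, so that $d\le K$. Since $\E_\pi\sum_i\varphi_i^2=d$, some ranking $R^*$ in the support of $\pi$ has $\sum_i\varphi_i(R^*)^2\le d$. Put $h=\sum_i\varphi_i(R^*)\varphi_i$. Then $\|h\|^2\le K$, and $\langle h,X_{ab}\rangle=X_{ab}(R^*)$ for every tied pair.

Apply Lemma~\ref{lem:cell} to the tied pairs, oriented as in $R^*$. With probability at least $e^{-3K/2-2}\ge e^{-m^2}$, the tournament $T_\pi$ agrees with $R^*$ within every class. Edges between classes follow the order of the classes, so $T_\pi$ is then acyclic.

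\myparagraph{Modeling for the upper bound.} Let $\Omega=(\{0,1\}^2)^k$ with the uniform distribution. Thus $\omega\in\Omega$ consists of $k$ independent \emph{blocks} of two fair bits. For each block, consider twelve events:
\begin{itemize}
\item the four events that specify the value of one of its bits;
\item the four \emph{atoms}, which specify the values of both bits;
\item the complements of the four atoms.
\end{itemize}
Let $\calE$ be the resulting family of $12k$ events. It is closed under complements.

Introduce alternatives $x_E$ and $y_E$ for every $E\in\calE$, and two more alternatives $r$ and $r'$. Define the ranking $R(\omega)$ by
\[
\{y_E:\omega\notin E\}\ \succ\ \{x_E:\omega\in E\}\ \succ\ r\ \succ\ \{y_E:\omega\in E\}\ \succ\ r'\ \succ\ \{x_E:\omega\notin E\},
\]
using a fixed order within each set. Place the remaining $m-24k-2$ alternatives at the bottom in a fixed order. Let $\pi$ be the symmetrization of $R$, and let $W$ be the white noise of $\Omega$.

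For any event $E\subseteq\Omega$, write $\chi_E=2\cdot\one_E-1$. For all $E,F\in\calE$, the definition of $R$ gives
\begin{equation}
\label{eq:identities}
X_{x_Er}=X_{x_Er'}=\chi_E,\qquad X_{ry_F}=\chi_F,\qquad X_{y_Fr'}=1,\qquad X_{x_Ey_F}=\chi_{E\cap F}.
\end{equation}

\myparagraph{Analyzing likelihood.} Call an event $E\subseteq\Omega$ \emph{large} if $W(\chi_E)>0$, and \emph{small} if $W(\chi_E)<0$. Almost surely, every event is large or small, and its complement has the opposite type. Replacing $W$ by $-W$ reverses $T_\pi$, so
\[
\Acyc(\pi)=2\Pr(T_\pi\text{ is acyclic and }W(1)>0).
\]
Suppose from now on that $T_\pi$ is acyclic and $W(1)>0$.

\begin{claim}
\label{claim:filter}
For $E,F\in\calE$, the event $E\cap F$ is large if and only if both $E$ and $F$ are large.
\end{claim}
\begin{proof}
We use \eqref{eq:identities}. If both are large, then $x_E\to r\to y_F$. By transitivity $x_E\to y_F$, so $E\cap F$ is large. If $E$ is small, then $y_F\to r'\to x_E$. By transitivity $y_F\to x_E$, so $E\cap F$ is small. If $F$ is small, exchange the roles of $E$ and $F$.
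\end{proof}

Each bit has a value whose event is large. By Claim~\ref{claim:filter}, every block $c$ therefore has a large atom $A_c$. Consider distinct blocks $c,d$, and write $A=A_c$ and $B=A_d$. The complements of $A$ and $B$ belong to $\calE$ and are small. So Claim~\ref{claim:filter} shows that $A\cap B$ is large, while $A\setminus B$ and $B\setminus A$ are small. We now use the identity
\begin{equation}
\label{eq:product}
(4\cdot\one_A-1)(4\cdot\one_B-1)=4\chi_{A\cap B}-2\chi_{A\setminus B}-2\chi_{B\setminus A}+1.
\end{equation}
Both sides equal $9$ on $A\cap B$, equal $-3$ on $A\setminus B$ and on $B\setminus A$, and equal $1$ elsewhere. Let $f_c=4\cdot\one_{A_c}-1$. Applying $W$ to \eqref{eq:product} gives
\begin{equation}
\label{eq:positive}
W(f_cf_d)>0\qquad\text{for all }1\le c<d\le k.
\end{equation}

We have shown that \eqref{eq:positive} holds for at least one of the $4^k$ ways to choose an atom in each block. Now fix such a choice in advance. Each atom has probability $1/4$, so $f_1,\dots,f_k$ are independent functions on $\Omega$ with mean zero. The $\binom k2$ products $f_cf_d$ are therefore nonzero and mutually orthogonal. Their white-noise values are independent, so \eqref{eq:positive} has probability exactly $2^{-\binom k2}$. A union bound over the choices completes the proof.
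\end{proof}

\subsection{Likelihood of a Condorcet winner}

\begin{thm}[{\bf Worst case: Condorcet winners}]
\label{thm:win}
Every transitive culture $\pi$ on $\calL_m$ satisfies $\Win(\pi)\ge e^{-2m}$. For $m\ge10$ and $k=\lfloor m/5\rfloor$, there is a balanced culture $\pi$ on $\calL_m$ with
\[
\Win(\pi)\le4k\,e^{-k/6}.
\]
\end{thm}

In the construction, some alternatives can never win. Each of the others must win linearly many contests that are almost independent.

\begin{proof}
{\bf The lower bound.} Let $C$ be the top class of $\pi$. If $|C|=1$, then $\Win(\pi)=1$. Otherwise, some $a\in C$ is ranked first within $C$ with probability $p\ge1/m$. Let $h$ be the indicator of this event divided by $p$. Then $\|h\|^2=1/p\le m$, and $\langle h,X_{ab}\rangle=1$ for every $b\in C\setminus\{a\}$. In $T_\pi$, the alternative $a$ beats everything outside $C$. By Lemma~\ref{lem:cell}, it is a Condorcet winner with probability at least $e^{-m-(m-1)/2-2}\ge e^{-2m}$.

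\myparagraph{Modeling for the upper bound.} Let $\ell=m-4k+2\ge k$. The alternatives are
\begin{itemize}
\item $2k$ \emph{contenders} $a_1,\dots,a_k,b_1,\dots,b_k$;
\item $2k-2$ \emph{relays} $p_2,\dots,p_k,q_2,\dots,q_k$;
\item $\ell$ \emph{challengers} $s_1,\dots,s_\ell$.
\end{itemize}
Write $p_1=a_1$ and $q_1=b_1$. Construct a random ranking as follows.
\begin{enumerate}
\item Draw $I$ uniformly from $[k]$. Put $a_I$ first and $b_I$ last. Put the other contenders, which we call the \emph{middle} contenders, between them in a fixed order.
\item For $j=2,\dots,k$, insert $p_j$ directly below the higher of $p_{j-1}$ and $a_j$. Then insert $q_j$ directly above the lower of $q_{j-1}$ and $b_j$.
\item Insert each challenger directly below $p_k$ or directly above $q_k$, according to an independent fair coin.
\end{enumerate}
Let $\pi$ be its symmetrization.

Insertions preserve the existing order and keep $a_I$ first and $b_I$ last. The alternative $p_I$ either equals $a_I$ or is inserted directly below it, so it is above all middle contenders. For $j>I$, induction shows that $p_j$ is inserted directly below $p_{j-1}$ and is also above all middle contenders. Symmetrically, $q_k$ is below all middle contenders. Since $k\ge2$, middle contenders exist, so $p_k$ is above $q_k$. Hence every challenger lies between $p_k$ and $q_k$, and its coin decides whether it is above all middle contenders or below them all.

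\myparagraph{Analyzing likelihood.} If $y$ lies between two fixed alternatives $x$ and $z$ in every ranking, then $X_{yx}=-X_{yz}$. Consequently $W(X_{yx})=-W(X_{yz})$, and $y$ is not a Condorcet winner of $T_\pi$. This applies to every relay and every challenger.

Now consider a contender $v\in\{a_i,b_i\}$. If $I=i$, then $X_{vs_1},\dots,X_{vs_\ell}$ are all equal. Conditional on any other value of $I$, they are independent fair signs. Thus $\langle X_{vs_j},X_{vs_{j'}}\rangle=1/k$ for $j\ne j'$. The margins $W(X_{vs_j})$ have the same joint distribution as
\[
\sqrt{1/k}\;\xi+\sqrt{1-1/k}\;\eta_j\qquad(j=1,\dots,\ell),
\]
where $\xi,\eta_1,\dots,\eta_\ell$ are independent standard normal variables. So $v$ beats all challengers with probability
\[
\E\Big[\Phi\big(\xi/\sqrt{k-1}\big)^\ell\Big]\le\Pr(\xi>\sqrt{k-1})+\Phi(1)^\ell\le e^{-(k-1)/2}+e^{-\ell/6}\le2e^{-k/6}.
\]
Summing over the $2k$ contenders proves the bound.
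\end{proof}

\subsection{Comparison with Impartial Culture}

The following estimates for IC are known~\citep{May71,Mossel10}. We include short proofs so that the comparison is self-contained.

\begin{prop}
\label{prop:ic}
$\Acyc(\IC_m)\ge\exp(-O(m^{5/3}))$ and $\Win(\IC_m)=\Omega(1/(m\sqrt{\log m}))$.
\end{prop}
\begin{proof}
Under IC, $\langle X_{ab},X_{ac}\rangle=1/3$ for distinct $a,b,c$, and disjoint pairs are orthogonal. The margins can therefore be written as $(\xi_a-\xi_b+\eta_{ab})/\sqrt3$. Here the $\xi_a$ and the $\eta_{ab}$ with $a<b$ are independent standard normal variables, and $\eta_{ba}=-\eta_{ab}$.

Considering only the order $1\succ\dots\succ m$, we get $\Acyc(\IC_m)\ge\E F(\xi)$, where $F(\xi)=\prod_{a<b}\Phi(\xi_a-\xi_b)$. Let $\delta=m^{-2/3}$ and $v_a=-a\delta$. A change of variables and Jensen's inequality give
\[
\ln\E F(\xi)=\ln\E\big[F(\xi+v)\,e^{-v\cdot\xi-\|v\|^2/2}\big]\ge-\frac{\delta^2m^3}{2}-\sum_{a<b}\psi((b-a)\delta),
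\]
where $\psi(s)=-\E\ln\Phi(s+\sqrt2\,\xi_1)$. The function $\psi$ is decreasing. It is integrable on $[0,\infty)$, because $-\ln\Phi(z)$ is $O(1+z^2)$ for $z\le0$ and $O(e^{-z^2/2})$ for $z\ge0$. Hence the last sum is at most $(m/\delta)\int_0^\infty\psi$, and both terms are $O(m^{5/3})$.

Given $\xi_a$, the alternative $a$ is a Condorcet winner with probability $\Phi(\xi_a/\sqrt2)^{m-1}$. When $\xi_a\ge2\sqrt{\ln m}$, this is at least $(1-1/m)^{m-1}\ge1/e$. The condition on $\xi_a$ has probability $\Theta(m^{-2}/\sqrt{\log m})$. Summing over the $m$ disjoint winning events proves the second estimate.
\end{proof}

\begin{coro}
\label{coro:large}
For every sufficiently large $m$, there are balanced cultures $\pi$ and $\pi'$ on $\calL_m$, both with full support, such that
\[
\Cyc(\pi)>\Cyc(\IC_m)\qquad\text{and}\qquad\Win(\pi')<\Win(\IC_m).
\]
\end{coro}
\begin{proof}
The strict inequalities follow from Theorems~\ref{thm:acyc} and~\ref{thm:win} and Proposition~\ref{prop:ic}. To obtain full support, mix each culture with a small amount of $\IC_m$. The mixture is balanced. As the weight of $\IC_m$ tends to zero, the Gaussian margins converge in distribution to the original ones, which are almost surely nonzero. The probabilities therefore converge, and the strict inequalities persist.
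\end{proof}

\section{Future Work}

We have refuted the conjecture for $m=4$ and for all sufficiently large $m$. Our arguments do not decide the values in between, and we expect it to fail for every $m\ge4$. For Condorcet winners, IC is the worst case at $m=4$ by Proposition~\ref{prop:win-four}, and the first $m$ at which this changes is unknown. It also remains open whether $\pi_1$ maximizes the probability of a cycle for four alternatives, and what the optimal constants are in the exponents of Theorems~\ref{thm:acyc} and~\ref{thm:win}. More broadly, the same comparison can be made for any linear property in the sense of~\citep{Xia25}, including disagreement between voting rules and violations of multi-winner axioms.

\end{document}
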